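\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}

\title{Multiplicities of large distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The multiplicity of a distance in a finite point set is the number of pairs that realize it. Vesztergombi proved in 1987 that among $n$ points in the plane the $k$-th largest distance has multiplicity at most $2kn$. We show that the true dependence on $k$ is sublinear: the multiplicity is $O((k\log k)^{1/3}n)$, and it is $O(n\log k)$ for the vertices of a convex polygon. For arbitrary planar sets the dependence on $k$ cannot be removed, or even made polylogarithmic, however large $n$ is. The $k$ largest distances together occur $O(nk\log k)$ times, which is tight up to a factor of $\sqrt{\log k}$. We also obtain a bound sublinear in $k$ in three-dimensional space, where the $k$-th largest distance can occur $\Omega(\sqrt{k}\,n)$ times.
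\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $P$ be a set of $n$ points, and let $d_1>d_2>\dots$ be the distinct distances determined by $P$. The \emph{multiplicity} $m_k$ of $d_k$ is the number of pairs of points of $P$ at distance $d_k$. Hopf and Pannwitz \cite{HP34} proved in 1934 that $m_1\le n$ in the plane. Vesztergombi \cite{V87} showed that $m_2\le 3n/2$, which is tight up to an additive constant, and that $m_k\le 2kn$ for every $k$. See \cite[Section 5.8]{BMP05} for a survey and \cite{CDL25} for recent related work.

Let $f_k(n)$ denote the maximum of $m_k$ over all sets of $n$ points in the plane that determine at least $k$ distances. How fast does $f_k(n)/n$ grow with $k$? To our knowledge, Vesztergombi's bound $2k$ has remained the best general estimate. We show that the growth is much slower than linear. We also show that it is faster than any power of $\log k$, even if $n$ is arbitrarily large compared to $k$. Throughout, $\log$ is the natural logarithm, $k\ge2$, and $C$ stands for an absolute constant whose value may change between occurrences.

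\begin{theorem}\label{thm:plane}
For all sufficiently large $k$ and all $n\ge 8k$, we have
$$2^{(1-o(1))\sqrt{2\log k/\log\log k}}\,n\le f_k(n)\le C(k\log k)^{1/3}n,$$
where $o(1)$ depends only on $k$ and tends to $0$ as $k\to\infty$. The upper bound holds for all $k\ge 2$ and all $n$.
\end{theorem}

The exponent $1/3$ comes from the bound $O(n^{4/3})$ on the number of unit distances \cite{SST84}. In 2026 both the upper and the lower bound for the unit distance problem were improved by a power of $n$ \cite{O26a,Sa26,O26b,So26}. These preprints, which are needed only for the next theorem, imply that $\sup_n f_k(n)/n$ has polynomial growth with an exponent strictly between $0$ and $1/3$.

\begin{theorem}\label{thm:power}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item There is an $\varepsilon>0$ such that $f_k(n)\le Ck^{1/3-\varepsilon}n$ for all $k$ and $n$.
\item For infinitely many $k$ there is an $n$ with $f_k(n)\ge k^{0.007}n$.
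\end{enumerate}
\end{theorem}

For the vertex set of a convex polygon, Vesztergombi \cite{V85} proved that $m_2\le 4n/3$ and $m_k\le kn$. Mori\'c and Pritchard \cite{MPr11} obtained $m_3\le 3n/2$ and $m_4\le 13n/8$ for large $n$ by a computer search. Here the factor $k$ can be replaced by its logarithm.

\begin{theorem}\label{thm:convex}
Among the vertices of a convex $n$-gon, the $k$-th largest distance occurs at most $Cn\log k$ times.
\end{theorem}

Erd\H os, Lov\'asz and Vesztergombi \cite{ELV89} studied the total multiplicity $m_1+\dots+m_k$ of the $k$ largest distances. For convex polygons they proved the bound $3kn$ and conjectured $kn$, the value attained by odd regular polygons. Mori\'c and Pritchard \cite{MPr11} proved $(2k-1)n$. Let $F_k(n)$ be the maximum of this sum over arbitrary sets of $n$ points in the plane. Adding up Vesztergombi's estimates gives $F_k(n)\le k(k+1)n$. We determine the dependence on $k$ up to a factor of $\sqrt{\log k}$.

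\begin{theorem}\label{thm:total}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item $F_k(n)\le Cnk\log k$ for all $k$ and $n$.
\item For infinitely many $k$ there is an $n$ with $F_k(n)\ge nk\sqrt{\log k}/C$.
\end{enumerate}
\end{theorem}

In $\R^3$ the diameter occurs at most $2n-2$ times, by the theorem of Gr\"unbaum, Heppes and Straszewicz, while in $\R^4$ it can occur quadratically many times (see \cite{BMP05}). Mori\'c and Pach \cite{MP13,MP15} investigated the $k$ largest distances in space for fixed $k$, and obtained bounds of the form $c_kn$. Let $g_k(n)$ and $G_k(n)$ be the analogues of $f_k(n)$ and $F_k(n)$ in $\R^3$. The dependence on $k$ is sublinear here too, but it is stronger than in the plane.

\begin{theorem}\label{thm:space}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that for all $k$ and all $n\ge 6k^{3/2}$, we have
\begin{enumerate}[label=(\roman*)]
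\item $k^{1/2}n/17\le g_k(n)\le C_\varepsilon k^{98/99+\varepsilon}n$,
\item $k^{3/2}n/68\le G_k(n)\le C_\varepsilon k^{197/99+\varepsilon}n$.
\end{enumerate}
The upper bounds hold for all $n$.
\end{theorem}

We do not determine the exact order of $f_k(n)/n$ or $g_k(n)/n$. Our upper bounds reduce these questions to the unit distance problem for a point set whose size is bounded in terms of $k$, so they improve whenever the bounds for that problem do.

\smallskip

\noindent{\bf Paper outline.}
Section~\ref{sec:graphs} contains the reduction to small point sets. Section~\ref{sec:plane} deals with the plane and contains the proofs of Theorems~\ref{thm:plane}--\ref{thm:total}. Theorem~\ref{thm:space} is proved in Section~\ref{sec:space}. The questions that remain are collected in Section~\ref{sec:open}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Graphs of large distances}\label{sec:graphs}

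In this section $P$ is a set of $n$ points in $\R^3$, so the planar case is included. Let $G$ be the graph on $P$ in which two points are adjacent if their distance is at least $1$. Let $N(p)$ be the set of neighbors of $p$ in $G$. For a subgraph $H$ of $G$, write $e(H)$ for its number of edges, and write $\varphi_H(s)$ for the largest number of edges of $H$ spanned by at most $s$ points.

Our first lemma is a variant of Matou\v sek's shallow cutting lemma \cite{M92} for congruent balls. We prove it by the random sampling method of Clarkson and Shor \cite{CS89}, together with the counting argument of G\"artner and Welzl \cite{GW01}. Shallow cuttings were used in a related way by Chan and Har-Peled \cite{CH23} to bound the number of incidences between points and halfspaces.

\begin{lemma}\label{lem:shallow}
Let $1\le t\le n$ be an integer and let $L=\{p\in P: |N(p)|\le t\}$. For every subgraph $H$ of $G$, we have
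$$\sum_{p\in L}\deg_H(p)\le 104\,\frac nt\,\varphi_H(58t).$$
\end{lemma}

\begin{proof}
We can assume that $L\ne\emptyset$. Fix $p_0\in L$ and let $P'=P\setminus N(p_0)$. Choose $0<\varrho<1$ larger than all distances of $P$ that are smaller than $1$. For each $q\in P'$, let $B_q$ be a closed ball of radius $\varrho$ whose center is very close to $q$. Then for all $p\in P$ and $q\in P'$,
\begin{equation}\label{eq:balls}
p\notin B_q \text{ if } q\in N(p),\qquad p\in\operatorname{int}B_q \text{ otherwise.}
\end{equation}
In particular, $p_0$ is an interior point of every ball. Let $S_q$ be the boundary sphere of $B_q$. Its \emph{poles} are its highest and lowest points, and its \emph{meridians} are the great semicircles joining the poles. We choose the centers generically. Thus no four spheres have a common point, any three spheres meet transversally, and no sphere passes through a pole of another one.

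For a nonempty set $R\subseteq P'$, let $K_R=\bigcap_{q\in R}B_q$. The \emph{faces} of this convex body are the nonempty sets $\Phi_q=K_R\cap S_q$, $q\in R$. Its \emph{vertices} are the boundary points lying on three of the spheres $S_q$, $q\in R$. Its \emph{edges} are the circular arcs, or full circles, along which two faces meet. The balls are congruent, so for $q'\neq q$ the set $S_q\cap B_{q'}$ is a cap smaller than a hemisphere. Hence each face is spherically convex, unless $|R|=1$ and it is the whole sphere. The boundary of $K_R$ is therefore divided into at most $|R|$ connected regions, and every vertex has degree $3$. By Euler's formula there are at most $2|R|$ vertices.

Call a point of $\Phi_q$ \emph{special} if it is a vertex, or if it lies on an edge of $\Phi_q$ that is tangent to a meridian of $S_q$ at that point. If $\Phi_q$ has $v_q$ vertices, then it has at most $v_q+1$ edges. Each edge contains at most two points of tangency, so $\Phi_q$ has at most $3v_q+2$ special points. Cut $S_q$ along the meridians through these points and along the meridian of longitude $0$. This gives at most $3v_q+3$ open lunes. Their nonempty intersections with $\Phi_q$ are called \emph{pieces} of $R$. Since $\sum_q v_q\le 6|R|$, the total number of pieces of $R$ is at most $21|R|$.

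\begin{claim}\label{cl:seven}
For every piece $\Pi$ of $R$ there is a set $D\subseteq R$ with $|D|\le7$ such that $\Pi$ is a piece of $R'$ whenever $D\subseteq R'\subseteq R$.
\end{claim}

\begin{proof}
Let $\Pi=\Phi_q\cap\Lambda$, where $\Lambda$ is one of the lunes. A cap smaller than a hemisphere meets every meridian in a connected set, and hence so does $\Phi_q$. There is no special point in $\Lambda$, so inside $\Lambda$ the boundary of $\Phi_q$ is smooth and transversal to the meridians. The set of meridians of $\Lambda$ that meet $\Phi_q$ is therefore open as well as closed. It follows that all of them meet $\Phi_q$, each in a nondegenerate arc.

If $\Phi_q$ contains the upper pole, put $q_1=q$. Otherwise the upper endpoints of these arcs move along a single edge, which lies on $S_{q_1}$ for some $q_1\in R\setminus\{q\}$. In that case, on each meridian of $\Lambda$, the arcs cut out by $B_{q_1}$ and by $\Phi_q$ have the same upper endpoint. Define $q_2$ in the same way for the lower endpoints. Then
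\begin{equation}\label{eq:piece}
\Pi=S_q\cap B_{q_1}\cap B_{q_2}\cap\Lambda .
\end{equation}
Each meridian bounding $\Lambda$ has longitude $0$ or passes through a special point of $\Phi_q$. Such a point lies on at most two spheres $S_{q'}$ with $q'\in R\setminus\{q\}$. Choose one such point for each bounding meridian of nonzero longitude. Let $D$ consist of $q$, $q_1$, $q_2$ and the at most four indices $q'$ belonging to the chosen points.

Let $D\subseteq R'\subseteq R$, and let $\Phi'_q\supseteq\Phi_q$ be the face of $K_{R'}$ on $S_q$. By \eqref{eq:piece}, we have $\Phi'_q\cap\Lambda=\Pi$. The chosen points are special points of $\Phi'_q$ too. A special point of $\Phi'_q$ in $\Lambda$ would belong to $\Pi\subseteq\Phi_q$, so it would be a special point of $\Phi_q$, which is impossible. Thus $\Lambda$ is one of the lunes for $R'$, and $\Pi$ is a piece of $R'$.
\end{proof}

The edges and the cutting meridians, taken over all sets $R$, form a finite family of curves, and by \eqref{eq:balls} they avoid $P$. Choose a generic point $o\notin P$ close to $p_0$. Then $o$ is an interior point of every ball, and no line joining $o$ to a point of $P$ meets any of these curves. For a piece $\Pi$ of $R$, the union of the open segments from $o$ to the points of $\Pi$ is called a \emph{cell} of $R$. The only cell of $R=\emptyset$ is defined to be $\R^3$. Thus every $R\subseteq P'$ has at most $21|R|+1$ cells.

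Let $p\in L$. If $R\cap N(p)=\emptyset$, then $p$ lies in exactly one cell of $R$, which we denote by $\Delta_p(R)$. Otherwise put $\Delta_p(R)=\emptyset$. The \emph{conflict list} of a cell $\Delta$ is the set $\Gamma(\Delta)=\{q\in P':\Delta\not\subseteq B_q\}$. Call $p$ \emph{good} for $R$ if $\Delta_p(R)\neq\emptyset$ and $|\Gamma(\Delta_p(R))|\le 56t$.

Now let $R$ be random, containing each point of $P'$ independently with probability $1/(2t)$.

\begin{claim}\label{cl:good}
Every $p\in L$ is good with probability at least $1/4$.
\end{claim}

\begin{proof}
Call $q\in P'$ \emph{critical} if $\Delta_p(R\cup\{q\})\ne\Delta_p(R\setminus\{q\})$. At most $7$ elements of $R$ are critical. Indeed, this is trivial for $R=\emptyset$, and it follows from Claim~\ref{cl:seven} if $R\neq\emptyset$ and $R\cap N(p)=\emptyset$. In the remaining case, $q\in R$ can be critical only if $R\cap N(p)=\{q\}$.

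The event that $q$ is critical is independent of the event $q\in R$. So the expected number of all critical points is $2t$ times the expected number of critical points in $R$, which is at most $14t$. By Markov's inequality, the probability of having more than $56t$ critical points is at most $1/4$. Since $|N(p)|\le t$, we have $R\cap N(p)=\emptyset$ with probability at least $1/2$. Hence, with probability at least $1/4$, the set $\Delta=\Delta_p(R)$ is a cell and there are at most $56t$ critical points.

It remains to observe that every $q\in\Gamma(\Delta)$ is critical. Such a $q$ is not in $R$, and $\Delta_p(R\cup\{q\})$ is contained in $B_q$, while $\Delta$ is not.
\end{proof}

For a given $R$, partition the good points in each cell into as few groups of size at most $t$ as possible. Altogether there are at most $21|R|+1+n/t$ groups. Let $X$ be a group in the cell $\Delta$, and let $Y=X\cup\Gamma(\Delta)\cup N(p_0)$. Then $|Y|\le 58t$, and by \eqref{eq:balls} every neighbor of a point of $X$ belongs to $Y$. Therefore $\sum_{p\in X}\deg_H(p)\le 2\varphi_H(58t)$. Summing over the groups, taking expectations and using Claim~\ref{cl:good}, we get
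$$\frac14\sum_{p\in L}\deg_H(p)\le 2\varphi_H(58t)\left(\frac{21n}{2t}+1+\frac nt\right)\le 26\,\frac nt\,\varphi_H(58t).\qedhere$$
\end{proof}

The next lemma says that a single scale $t$ controls the density of $G$ and of all its subgraphs, and that $G$ is dense on some set of $O(t)$ points.

\begin{lemma}\label{lem:scale}
If $G$ has at least one edge, then there is an integer $t\ge2$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $e(G)\le tn/4$.
\item $e(H)\le 210\,(n/t)\,\varphi_H(58t)$ for every subgraph $H$ of $G$.
\item $\varphi_G(58t)\ge t^2/1260$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be the maximum of $e(G[Q])/|Q|$ over all nonempty $Q\subseteq P$, and let $Q^*$ attain it. Put $t=\lceil4\delta\rceil$. Part (i) is immediate. Since $1/2\le\delta\le(|Q^*|-1)/2$, we have $2\le t\le 6\delta$ and $t\le 2|Q^*|\le 2n$.

We show that for every subgraph $H$ of $G$ and every $Q\subseteq P$ with $t\le 2|Q|$,
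\begin{equation}\label{eq:peel}
e(H[Q])\le 210\,\frac{|Q|}{t}\,\varphi_H(58t).
\end{equation}
Put $Q_0=Q$. As long as $|Q_j|\ge t$, obtain $Q_{j+1}$ from $Q_j$ by deleting all points that have degree at most $t$ in $G[Q_j]$. The average degree of $G[Q_j]$ is at most $2\delta\le t/2$, so $|Q_{j+1}|\le|Q_j|/2$. By Lemma~\ref{lem:shallow}, applied to the point set $Q_j$, this step removes at most $104(|Q_j|/t)\varphi_H(58t)$ edges of $H$. So all the steps together remove at most $208(|Q|/t)\varphi_H(58t)$ edges. At the end fewer than $t$ points are left, and they span at most $\varphi_H(58t)\le 2(|Q|/t)\varphi_H(58t)$ edges of $H$. This proves \eqref{eq:peel}.

The case $Q=P$ is part (ii). The case $Q=Q^*$, $H=G$ gives $\varphi_G(58t)\ge \delta t/210\ge t^2/1260$, which is part (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large distances in the plane}\label{sec:plane}

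Let $u(s)$ be the maximum number of unit distances among $s$ points in the plane. We will combine Lemma~\ref{lem:scale} with the following two results.

\begin{theorem}[Spencer, Szemer\'edi, Trotter \cite{SST84}]\label{thm:sst}
We have $u(s)=O(s^{4/3})$.
\end{theorem}

\begin{theorem}[Guth, Katz \cite{GK15}]\label{thm:gk}
For any set of $s\ge2$ points in the plane, the sum of the squares of the multiplicities of all its distances is $O(s^3\log s)$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:plane}.]
We begin with the upper bound. Let $P$ be a set of $n$ points in the plane, scaled so that $d_k=1$. Define $G$ as in Section~\ref{sec:graphs}, and let $t$ be given by Lemma~\ref{lem:scale}. The edges of $G$ are exactly the pairs that realize one of the $k$ largest distances.

\begin{claim}\label{cl:t}
We have $t\le Ck\log k$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:scale}\,(iii), some set $Y$ of at most $58t$ points spans at least $t^2/1260$ edges of $G$. Let $\mu_i$ be the number of pairs of $Y$ at distance $d_i$. By the Cauchy--Schwarz inequality and Theorem~\ref{thm:gk},
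$$\left(\frac{t^2}{1260}\right)^2\le\Bigl(\sum_{i=1}^k\mu_i\Bigr)^2\le k\sum_{i=1}^k\mu_i^2\le Ckt^3\log t .$$
Hence $t/\log t\le Ck$, and the claim follows.
\end{proof}

Let $H$ be the subgraph of $G$ formed by the edges of length exactly $1$. By Lemma~\ref{lem:scale}\,(ii),
\begin{equation}\label{eq:transfer}
m_k=e(H)\le 210\,\frac nt\,\varphi_H(58t)\le 210\,\frac nt\,u(58t).
\end{equation}
Theorem~\ref{thm:sst} and Claim~\ref{cl:t} now give $m_k\le Ct^{1/3}n\le C(k\log k)^{1/3}n$.

\smallskip

We turn to the lower bound. Disjoint copies of a fixed set with many unit distances would create too many long distances between different copies. To avoid this, we construct a set that can be deformed, without losing its many unit distances, until it is arbitrarily close to the two endpoints of a unit segment. The idea is that of Erd\H os's lattice construction \cite{E46}, with linear polynomials taking the place of Gaussian primes. We identify the plane with $\mathbb C$.

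\begin{claim}\label{cl:flex}
Let $r\ge8$. There is an integer $m\le 2r^{r^2}$ such that for every $\eta>0$ there are disjoint sets $A,B\subset\mathbb C$ with $|A|+|B|=m$ and with the following properties.
\begin{enumerate}[label=(\roman*)]
\item All points of $A$ are within distance $\eta$ of $0$, and all points of $B$ are within distance $\eta$ of $1$.
\item The distances between $A$ and $B$ take at most $r^{r^2}$ values.
\item At least $2^{r-2}m$ pairs in $A\times B$ are at distance $1$.
\end{enumerate}
\end{claim}

\begin{proof}
For $J\subseteq\{1,\dots,r\}$, let
$$h_J(x)=\prod_{j\in J}(1+jx)\prod_{j\in\{1,\dots,r\}\setminus J}(1-jx).$$
These are $2^r$ distinct integer polynomials of degree $r$ with constant term $1$. Their coefficients have absolute value at most $M=(r+1)!$. If $\sigma$ is real, then $|1+ij\sigma|=|1-ij\sigma|\neq 0$, and therefore
\begin{equation}\label{eq:unit}
|h_J(i\sigma)|=|h_\emptyset(i\sigma)|\ne0\quad\text{for every }J.
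\end{equation}

Let $\mathcal A$ be the set of integer polynomials of degree at most $r$ with constant term $0$ whose other coefficients have absolute value at most $rM$. Let $\mathcal B$ be the set of those with constant term $1$ whose other coefficients have absolute value at most $(r+1)M$. Then $a+h_J\in\mathcal B$ for all $a\in\mathcal A$ and all $J$. Put $m=|\mathcal A|+|\mathcal B|$. Since
$$\frac{|\mathcal B|}{|\mathcal A|}=\left(\frac{2(r+1)M+1}{2rM+1}\right)^r\le\left(1+\frac1r\right)^r<3,$$
we have $m\le4|\mathcal A|$. For $r\ge8$ we have $(4r+3)M\le r^r$, so the difference set satisfies
$$|\mathcal B-\mathcal A|\le\bigl(2(2r+1)M+1\bigr)^r\le\bigl((4r+3)M\bigr)^r\le r^{r^2}.$$
In particular, $m\le2r^{r^2}$.

Take a transcendental real number $\sigma>0$. The map $h\mapsto h(i\sigma)/h_\emptyset(i\sigma)$ is additive and injective on integer polynomials. Let $A$ and $B$ be the images of $\mathcal A$ and $\mathcal B$. As $\sigma\to0$, the image of each polynomial tends to its constant term, so (i) holds if $\sigma$ is small enough. Part (ii) follows from the bound on $|\mathcal B-\mathcal A|$. By \eqref{eq:unit}, the images of $a$ and $a+h_J$ are at distance $1$. This gives $2^r|\mathcal A|\ge2^{r-2}m$ pairs, proving (iii).
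\end{proof}

Let $r$ be the largest integer with $r^{r^2}\le k$. Then $r=(1+o(1))\sqrt{2\log k/\log\log k}$, and $r\ge8$ if $k$ is large. Let $m\le2k$ be the integer from Claim~\ref{cl:flex}, and let $\ell=\lfloor(n-2k)/m\rfloor$. As $n\ge8k$, we have $\ell m\ge n-4k\ge n/2$.

Draw $\ell+k$ different diameters of a circle of diameter $1$. Call their endpoints and the center of the circle \emph{anchors}. Two anchors are at distance less than $1$ unless they are the two ends of one diameter. So there is an $\eta>0$ such that two points, each within distance $\eta$ of an anchor, can be at distance at least $1$ only if their anchors are the two ends of one diameter. We also take $\eta$ so small that the $\eta$-neighborhoods of the anchors are disjoint.

Take $A$ and $B$ from Claim~\ref{cl:flex} for this $\eta$. On each of the first $\ell$ diameters place a congruent copy of $A\cup B$, so that $0$ and $1$ go to the ends of the diameter. The set obtained has exactly $k'$ distinct distances that are at least $1$, for some $1\le k'\le k$, and the smallest of them is $1$. Near the ends of each of $k-k'$ further diameters place one pair of points, so that these pairs have distinct new distances slightly larger than $1$. At most $\ell m+2k\le n$ points have been used. Put the remaining ones near the center.

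The resulting set of $n$ points has exactly $k$ distinct distances that are at least $1$, so $d_k=1$. Consequently,
$$f_k(n)\ge \ell\cdot 2^{r-2}m\ge2^{r-3}n,$$
which is the required lower bound.
\end{proof}

For the next two proofs we use the following further estimates on unit distances.

\begin{theorem}[OpenAI \cite{O26b}; see also Solymosi \cite{So26}]\label{thm:beta}
There is a constant $1<\beta<4/3$ such that $u(s)=O(s^\beta)$.
\end{theorem}

\begin{theorem}[Sawin \cite{Sa26}, improving \cite{O26a}]\label{thm:sawin}
We have $u(s)>s^{1.014}$ for infinitely many $s$.
\end{theorem}

\begin{theorem}[F\"uredi \cite{F90}]\label{thm:furedi}
The vertices of a convex $s$-gon determine $O(s\log s)$ unit distances.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:power}.]
By \eqref{eq:transfer}, Theorem~\ref{thm:beta} and Claim~\ref{cl:t}, we have $m_k\le C(k\log k)^{\beta-1}n$. This proves (i) for any fixed $0<\varepsilon<4/3-\beta$.

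For (ii), take a set of $n$ points with more than $n^{1.014}$ unit distances, as in Theorem~\ref{thm:sawin}. In this set $1=d_k$ for some $k<n^2$, so $f_k(n)>n^{0.014}n>k^{0.007}n$. As $m_k\le 2kn$, the values of $k$ obtained in this way tend to infinity with $n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:convex}.]
Keep the notation of the proof of the upper bound in Theorem~\ref{thm:plane}. Every subset of $P$ is now in convex position, so $\varphi_H(58t)\le Ct\log t$ by Theorem~\ref{thm:furedi}. The first inequality in \eqref{eq:transfer} and Claim~\ref{cl:t} give $m_k\le Cn\log t\le Cn\log k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:total}.]
With the same notation, Lemma~\ref{lem:scale}\,(i) and Claim~\ref{cl:t} give
$$m_1+\dots+m_k=e(G)\le tn/4\le Cnk\log k.$$
For (ii), let $n$ be a large square, and let $k$ be the number of distinct distances in the $\sqrt n\times\sqrt n$ integer grid. Erd\H os \cite{E46} showed that $k=O(n/\sqrt{\log n})$. Hence $F_k(n)=\binom n2\ge nk\sqrt{\log k}/C$, and $k\to\infty$ as $n\to\infty$.
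\end{proof}

\begin{remark}
By the choice of $t$, every subgraph of $G$ has average degree at most $t/2$. So for every planar point set, the graph of the $k$ largest distances has chromatic number $O(k\log k)$. The grid shows that this is also tight up to a factor of $\sqrt{\log k}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large distances in space}\label{sec:space}

Let $u_3(s)$ be the maximum number of unit distances among $s$ points in $\R^3$.

\begin{theorem}[Zahl \cite{Z19}]\label{thm:zahl}
For every $\gamma>295/197$, we have $u_3(s)=O_\gamma(s^{\gamma})$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:space}.]
Suppose that $u_3(s)=O(s^\gamma)$ for some $1<\gamma<2$. Let $P$ be a set of $n$ points in $\R^3$ with $d_k=1$, and let $t$ be given by Lemma~\ref{lem:scale}. The edges of $G$ have only $k$ different lengths. By part (iii) of the lemma,
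$$t^2/1260\le\varphi_G(58t)\le k\,u_3(58t)=O(kt^\gamma),$$
so $t=O(k^{1/(2-\gamma)})$. Apply part (ii) to the edges of length $1$, and part (i) to $G$. We obtain
\begin{equation}\label{eq:space}
m_k=O\bigl(t^{\gamma-1}n\bigr)=O\bigl(k^{(\gamma-1)/(2-\gamma)}n\bigr),\qquad m_1+\dots+m_k=O\bigl(k^{1/(2-\gamma)}n\bigr).
\end{equation}
As $\gamma$ tends to $295/197$, the exponents of $k$ tend to $98/99$ and $197/99$. Thus the upper bounds follow from Theorem~\ref{thm:zahl}.

\smallskip

For the lower bounds we place the points in two perpendicular planes, in such a way that the squared distances become quadratic expressions in integers. This combines the idea of Elekes's circle grids \cite{E95} with the lattice example for translates of a parabola used by Valtr \cite{V05}.

Let $w=\lfloor n/(2k)\rfloor$. Since $n\ge6k^{3/2}$, we have $w\ge2\sqrt k$ and $kw\ge n/3$. Let $\eta>0$ be sufficiently small. For integers $1\le i,j\le w$ and $0\le p,q\le k-1$, define
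$$a_{i,p}=\Bigl(\eta i,\ \sqrt{\tfrac12-2\eta^2i^2-\eta^2p},\ 0\Bigr),\qquad
b_{j,q}=\Bigl(-\eta j,\ 0,\ \sqrt{\tfrac12-2\eta^2j^2-\eta^2q}\Bigr).$$
These $2kw\le n$ distinct points form two tiny clusters, around $(0,1/\sqrt2,0)$ and $(0,0,1/\sqrt2)$. Put the remaining points near the midpoint of the two clusters. The large distances are those between the clusters, and
$$|a_{i,p}-b_{j,q}|^2=1-\eta^2\bigl((i-j)^2+p+q\bigr).$$
The expression $(i-j)^2+p+q$ is a nonnegative integer and takes each of the values $0,1,\dots,k-1$. So these values correspond to $d_1,d_2,\dots,d_k$, respectively.

There are at least $\sqrt{k/2}$ integers $h$ with $h^2\le k/2$. For each of them, $w-|h|\ge w/2$ pairs $(i,j)$ satisfy $i-j=h$. Moreover, $k-h^2\ge k/2$ pairs $(p,q)$ satisfy $h^2+p+q=k-1$, and $\binom{k-h^2+1}{2}\ge k^2/8$ pairs satisfy $h^2+p+q\le k-1$. Therefore
$$m_k\ge\sqrt{\frac k2}\cdot\frac w2\cdot\frac k2\ge\frac{k^{1/2}n}{17},\qquad
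m_1+\dots+m_k\ge\sqrt{\frac k2}\cdot\frac w2\cdot\frac{k^2}8\ge\frac{k^{3/2}n}{68}.\qedhere$$
\end{proof}

For $\gamma=4/3$ the exponents in \eqref{eq:space} are exactly $1/2$ and $3/2$. Hence neither of the two lower bounds can be improved by a power of $k$ without constructing sets of $s$ points in space with $s^{4/3+c}$ unit distances, for some $c>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open questions}\label{sec:open}

By Theorem~\ref{thm:power}, the ratio $f_k(n)/n$ can be as large as a power of $k$. In those examples, however, $n$ is bounded by a power of $k$. When $k$ is fixed and $n$ tends to infinity, we only have the lower bound of Theorem~\ref{thm:plane}.

\begin{problem}
Is $\limsup_{n\to\infty}f_k(n)/n$ at most $k^{o(1)}$?
\end{problem}

Similarly, the grid in Theorem~\ref{thm:total}\,(ii) has only about $k\sqrt{\log k}$ points. So the linear bound known for convex polygons might hold for all sufficiently large planar sets.

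\begin{problem}
Is there an absolute constant $C$ such that $F_k(n)\le Ckn$ whenever $n$ is large enough in terms of $k$?
\end{problem}

In space, the bound on $t$ was obtained by estimating each of the $k$ distances separately. An estimate $s^{10/3+o(1)}$ for the sum of the squared multiplicities of $s$ points, used as in Claim~\ref{cl:t}, would show that the exponent $3/2$ in Theorem~\ref{thm:space}\,(ii) is the right one.

\begin{problem}
Is it true that $g_k(n)\le k^{1/2+o(1)}n$ and $G_k(n)\le k^{3/2+o(1)}n$?
\end{problem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
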